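\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\st}{str}
\DeclareMathOperator{\BM}{BM}
\DeclareMathOperator{\Sch}{\mathfrak{Sch}}

\begin{document}

\title{Stringy Chern classes with finite coefficients}
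\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With rational coefficients, the stringy Chern classes of two
$K$-equivalent varieties are push-forwards of one class on a common
resolution. We prove that this remains true in homology modulo $2$, in
every degree, for all nonsingular varieties and for a class of singular
ones. The same statement holds for the Stiefel--Whitney classes of real
algebraic manifolds. The proof lifts Stiefel--Whitney numbers to
integer-valued motivic measures. We also show that, unlike the rational
class, a class with finite coefficients cannot serve all models at once.
For every prime $p$ we construct $p+1$ $K$-equivalent projective manifolds
whose Chern classes $c_{p^2}$ have no common lift modulo $p$.
\end{abstract}

\maketitle

\section*{Introduction}

Two normal varieties $X$ and $X'$ with $\Q$-Cartier canonical divisors are
{\it $K$-equivalent} if there is a diagram of proper birational morphisms
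\begin{equation}\label{roof}
\vcenter{\xymatrix{
& Y \ar[dl]_f \ar[dr]^{f'} \\
X && X'
}}
\end{equation}
with $Y$ nonsingular and $K_{Y/X}=K_{Y/X'}$. Aluffi \cite{Alu} showed that,
if $X$ and $X'$ are nonsingular, then their total Chern classes are the
images of one rational class on $Y$. De Fernex, Lupercio, Nevins and Uribe
\cite{dFLNU}, and independently Aluffi \cite{Alu2}, extended this to complex
varieties with log-terminal singularities.

We recall the statement. Suppose that $K_{Y/X}=\sum_{i\in J}(a_i-1)E_i$ has
simple normal crossings. For $I\subseteq J$ put $E_I=\bigcap_{i\in I}E_i$,
with $E_\emptyset=Y$, and $E^0_I=E_I\setminus\bigcup_{j\notin I}E_j$.
Consider the constructible function
\begin{equation}\label{phi}
\varphi:=\sum_{I\subseteq J}\frac{\one_{E_I^0}}{\prod_{i\in I}a_i}
=\sum_{I\subseteq J}\prod_{i\in I}\Big(\frac1{a_i}-1\Big)\,\one_{E_I}.
\end{equation}
Its push-forward $\Phi_X:=f_*\varphi$ depends only on $X$. The {\it stringy
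Chern class} of $X$ is $c_{\st}(X):=c(\Phi_X)$, where $c$ is MacPherson's
transformation \cite{Mac}. The main theorem of \cite{dFLNU} says that this is
the usual Chern class when $X$ is nonsingular, and that in the
situation~\eqref{roof} the class $C=c(\varphi)\in A_*(Y)_\Q$ satisfies
\begin{equation}\label{lift}
f_*C=c_{\st}(X)\qquad\text{and}\qquad f'_*C=c_{\st}(X').
\end{equation}

The subject of this paper is the coefficient ring in~\eqref{lift}. The
right-hand sides are often integral, while $C$ involves division by the
$a_i$; already the Atiyah flop produces a denominator $2$. So~\eqref{lift}
cannot simply be reduced modulo $2$. Our main result is that its analogue
modulo $2$ is nevertheless true.

Call a resolution $Y\to X$ {\it odd} if $K_{Y/X}$ has simple normal
crossings and every $a_i$, written in lowest terms, has odd numerator.
The identity of a nonsingular variety is odd, and so is any crepant
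resolution. If $X$ has an odd resolution, then $\Phi_X$ takes values in
$\Z_{(2)}$, and $c(\Phi_X)$ can be reduced to a Borel--Moore homology class
$$
w_{\st}(X)\in H^{\BM}_*(X;\F_2).
$$
For nonsingular $X$ this is $c(T_X)\cap[X]$ modulo $2$.

\begin{thm}\label{main}
Let~\eqref{roof} be a $K$-equivalence.
\begin{enumerate}
\item[(a)]
Suppose that $X$ and $X'$ are complex varieties with log-terminal
singularities, each of which has an odd resolution; for instance, suppose
that they are nonsingular. Then there is $W\in H_*^{\BM}(Y;\F_2)$ such that
$$
f_*W=w_{\st}(X)\qquad\text{and}\qquad f'_*W=w_{\st}(X').
$$
\item[(b)]
Suppose that the diagram is defined over $\R$ and that $X$ and $X'$ are
nonsingular. Then the total Stiefel--Whitney homology classes of $X(\R)$ and
$X'(\R)$ are the push-forwards of one class in $H_*^{\BM}(Y(\R);\F_2)$.
\end{enumerate}
\end{thm}

There is no restriction on the dimension or on the degree of the classes,
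and the varieties need not be proper. Nothing is assumed about the
discrepancies of the common resolution $Y$.

The rational class $C$ is determined by $Y$ and the divisor $K_{Y/X}$. It
therefore lifts the Chern classes of any number of $K$-equivalent models
dominated by $Y$. One might try to prove Theorem~\ref{main} by finding a
better formula of the same kind. Our second result says that no such formula
exists, at any prime.

\begin{thm}\label{family}
For every prime $p$ there are nonsingular complex projective varieties $Y$
and $X_0,\dots,X_p$, and birational morphisms $f_i:Y\to X_i$ with
$K_{Y/X_0}=\dots=K_{Y/X_p}$, such that no class $C\in H_*(Y;\F_p)$ satisfies
$$
(f_i)_*C=c_{p^2}(T_{X_i})\cap[X_i]\qquad\text{for all $i=0,\dots,p$.}
$$
\end{thm}

Thus the simultaneous form of~\eqref{lift} holds with coefficients in a
commutative ring if and only if that ring is a $\Q$-algebra
(Corollary~\ref{ring}). The case $p=2$ shows that Theorem~\ref{main} does not
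extend from two varieties to three. We also show that its hypothesis on the
singularities cannot be replaced by the integrality of $\Phi_X$
(Proposition~\ref{singular}).

The strongest statement one could hope for is that~\eqref{lift} has a
solution in the integral Chow group whenever $X$ and $X'$ are nonsingular.
We neither prove nor disprove this. Theorem~\ref{main} concerns homology
rather than Chow groups, and its method does not extend to coefficients in
$\Z/4$ (Remark~\ref{four}).

\medskip

We end with a word on the proofs and on their antecedents. By duality,
Theorem~\ref{main} for nonsingular varieties is the equality
$\int_X\alpha\,w(X)=\int_{X'}\alpha'\,w(X')$ for all compactly supported
classes modulo $2$ with $f^*\alpha=f'^*\alpha'$. We express such a
Stiefel--Whitney number as the parity of the rank of a matrix whose entries
are Steenrod operations applied to $\alpha$. The rank is an integer, and it
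is additive on the relative Grothendieck ring. So we can divide by the $a_i$
first and reduce modulo $2$ afterwards.

The parity computation rests on Wu's formula and on Thom's description of
$H^*(MO)$ \cite{Tho}. Formulas of a similar flavor for semi-characteristics
are due to Lusztig, Milnor and Peterson \cite{LMP} and to Stong \cite{Sto}.
Additive invariants built from cohomology with integral or finite
coefficients occur in the work of Gillet and Soul\'e \cite{GS}, McCrory and
Parusi\'nski \cite{MP} and Ekedahl \cite{Eke}. They show, for example, that
$K$-equivalent projective manifolds have isomorphic integral cohomology
groups; see also \cite{SS}. Our invariant records in addition the action of
the cohomology of the base, which is what lets it detect characteristic
classes. In the real case, Totaro \cite{Tot} determined the Stiefel--Whitney
numbers that are invariant under classical flops. Our examples use
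Godeaux--Serre varieties, as did those of Atiyah and Hirzebruch \cite{AH}.

\section{Stiefel--Whitney Numbers as Ranks}

In this section we attach to a manifold $V$ and a cohomology class $\alpha$
a polynomial with integer coefficients, whose value at $1$ lifts
$\int_V\alpha\,w(V)$. Until Section~\ref{examples}, cohomology has
coefficients in $\F_2$.

Let $V$ be a smooth manifold without boundary, of pure dimension, with
$H^*(V)$ finite dimensional. We write $\int_V:H^*_c(V)\to\F_2$ for evaluation
on the fundamental class, extended by zero outside the top degree. The
resulting pairing between $H^*(V)$ and $H^*_c(V)$ is perfect. Let
$\Sq=\sum_i\Sq^i$, let $w(V)$ be the total Stiefel--Whitney class, and put
$v(V)=\Sq^{-1}w(V)$. Wu's formula reads
\begin{equation}\label{wu}
\int_V\Sq z=\int_Vv(V)\,z\qquad\text{for } z\in H^*_c(V).
\end{equation}
For closed manifolds this is \cite[Theorem~11.14]{MS}. In general $z$ comes
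from the interior of a compact submanifold with boundary, of codimension
zero, and one applies the closed case to its double.

Let $\mathcal A$ be the Steenrod algebra, let
$\Omega=H^*(BO)=\F_2[w_1,w_2,\dots]$, and put $w=1+w_1+w_2+\cdots$. Infinite
sums are taken in completions with respect to degree. The cohomology of the
Thom spectrum $MO$ is $\Omega\cdot U$, where $U$ has degree zero and
$\Sq(\omega U)=w\Sq(\omega)\,U$. By a theorem of Thom \cite{Tho}, it is a
free graded $\mathcal A$-module. Since $U$ spans its part of degree zero,
there is a graded $\mathcal A$-linear map to $\mathcal A$ sending $U$ to $1$.
In other words, there is a linear map $\theta:\Omega\to\mathcal A$ that
preserves degrees and satisfies
\begin{equation}\label{theta}
\theta(1)=1,\qquad \theta(w\Sq\omega)=\Sq\circ\,\theta(\omega).
\end{equation}
We fix one such map, and set $\Xi:=\theta(w^{-1})$.

\begin{defi}
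Let $\beta\in H^k_c(V)$. On the graded ring
$T=\Omega\otimes H^*(V)=H^*(BO\times V)$ consider the linear form
$$
I_\beta(\omega\otimes x):=\int_V\big(\theta(\omega)\beta\big)\,x .
$$
We define $R(V,\beta):=T/\{y\in T\mid I_\beta(yT)=0\}$.
\end{defi}

The form $I_\beta$ vanishes outside degree $d:=\dim V-k$. Hence
$R=R(V,\beta)$ is a finite dimensional graded algebra concentrated in degrees
$0,\dots,d$, and $I_\beta$ gives perfect pairings between $R_i$ and
$R_{d-i}$.

\begin{lem}\label{parity}
We have $\dim R(V,\beta)\equiv\int_V(\Xi\beta)\,w(V)\pmod 2$.
\end{lem}

\begin{proof}
We may assume that $d\ge0$. For $y=\omega\otimes x$, equation~\eqref{theta},
the Cartan formula and~\eqref{wu} give
$$
I_\beta(w\Sq y)=\int_V\Sq\big((\theta(\omega)\beta)\,x\big)
=I_\beta\big(v(V)\,y\big).
$$
By linearity the two outer terms agree for all $y$ in the completion of $T$,
on which $\Sq$ is a ring automorphism. Replacing $y$ by
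$y\Sq^{-1}(w^{-1})$, we find
\begin{equation}\label{nu}
I_\beta(\Sq y)=I_\beta(\nu y),\qquad\text{where }
\nu:=\Sq^{-1}\big(w^{-1}\otimes w(V)\big).
\end{equation}
Let $\nu_i$ be the component of $\nu$ of degree $i$. Taking $y=\nu$ gives
\begin{equation}\label{square}
\int_V(\Xi\beta)\,w(V)=I_\beta(\Sq\nu)=I_\beta(\nu^2)
=\sum_iI_\beta(\nu_i^2).
\end{equation}
If $d$ is odd, then the last sum is zero, and $\dim R$ is even by duality.

Suppose that $d=2m$. Then the last sum is $I_\beta(\nu_m^2)$, and
$\dim R\equiv\dim R_m$. For $y$ of degree $m$ we have $\Sq^my=y^2$,
so~\eqref{nu} says that $I_\beta(y^2)=I_\beta(\nu_my)$. A nondegenerate
symmetric bilinear space over $\F_2$, such as $R_m$, is the orthogonal sum of
a space with an orthonormal basis $e_1,\dots,e_r$ and an alternating space,
which has even dimension. The last identity forces $\nu_m=e_1+\dots+e_r$ in
$R_m$. Hence $I_\beta(\nu_m^2)\equiv r\equiv\dim R_m$, and we conclude
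by~\eqref{square}.
\end{proof}

The operation $\Xi$ has constant term $1$, so it has an inverse
$\sum_{s\ge0}\eta_s$ with $\eta_s\in\mathcal A$ of degree $s$. For a
homogeneous class $\alpha\in H^*_c(V)$ we define
$$
P(V,\alpha;t):=\sum_{s\ge0}\ \sum_{i\ge0}\dim R(V,\eta_s\alpha)_i\;t^i\in\Z[t].
$$
The sum is finite because $\eta_s\alpha=0$ for large $s$. If $V$ has
components of different dimensions, we add their contributions.

\begin{prop}\label{P}
The polynomial $P(V,\alpha;t)$ has degree at most $\dim V$, and
$$
P(V,\alpha;1)\equiv\int_V\alpha\,w(V)\pmod 2.
$$
\end{prop}

\begin{proof}
The first assertion is clear. For the second, apply Lemma~\ref{parity} to each
$\eta_s\alpha$ and use $\sum_s\Xi\eta_s\alpha=\alpha$.
\end{proof}

\section{From the Relative Motivic Ring to Ranks}

In this section we show that $P$ is a motivic measure, and we integrate with
it. The ground field $\Bbbk$ is $\C$ or $\R$, and $e=\dim_\R\Bbbk$. The
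cohomology of a $\Bbbk$-variety means that of its space of $\Bbbk$-points.
Classes with compact support pull back along proper morphisms, and we usually
denote a class and its pull-backs by the same letter.

\begin{lem}\label{blowup}
Let $V$ be a nonsingular variety and $\alpha\in H^*_c(V)$ a homogeneous class.
\begin{enumerate}
\item[(a)]
If $N$ is a vector bundle of rank $r$ on $V$, then
$$
P(\PP(N),\alpha;t)=(1+t^e+\dots+t^{(r-1)e})\,P(V,\alpha;t).
$$
\item[(b)]
If $b:V'\to V$ is the blow-up along a nonsingular closed subscheme $Z$, with
exceptional divisor $E$, then
$$
P(V',\alpha;t)+P(Z,\alpha;t)=P(V,\alpha;t)+P(E,\alpha;t).
$$
\end{enumerate}
\end{lem}

\begin{proof}
For $M$ nonsingular and proper over $V$, let $\mathcal H(M)$ denote the pair
of graded vector spaces $H^*(M)$ and $H^*_c(M)$, together with the product
$$
H^*_c(V)\otimes H^*(M)\longrightarrow H^*_c(M).
$$
Let $\beta\in H^*_c(V)$ be homogeneous. By Poincar\'e duality on $M$, the
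space $R(M,\beta)$ is the quotient of $\Omega\otimes H^*(M)$ by the kernel of
the map
$$
\Omega\otimes H^*(M)\to\Hom\big(\Omega,H^*_c(M)\big),\qquad
\omega\otimes x\mapsto\big(\omega'\mapsto(\theta(\omega\omega')\beta)\,x\big).
$$
Steenrod operations commute with pull-back, so the classes
$\theta(\omega\omega')\beta$ come from $V$. Thus the graded vector space
$R(M,\beta)$ is obtained from $\mathcal H(M)$ by a construction that respects
direct sums and shifts of degree.

By the Leray--Hirsch theorem, $\mathcal H(\PP(N))$ is the direct sum of $r$
copies of $\mathcal H(V)$, shifted by $0,e,\dots,(r-1)e$. This proves~(a).

For~(b) we may assume that $Z\ne V$. Let $H$ be either $H^*$ or $H^*_c$. Since
$b$ has degree one, the Gysin map satisfies $b_*b^*=\mathrm{id}$. The long
exact sequence of the blow-up square therefore reduces to
$$
0\to H(V)\to H(V')\oplus H(Z)\to H(E)\to0,
$$
and $(y,z)\mapsto b_*y$ splits this sequence. The maps in the sequence commute
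with multiplication by $H^*_c(V)$. So does the splitting, by the projection
formula. Hence
$\mathcal H(V')\oplus\mathcal H(Z)\cong\mathcal H(V)\oplus\mathcal H(E)$.
\end{proof}

For a variety $X$, let $K_0(\Sch_X)$ be the Grothendieck ring of separated
$X$-schemes of finite type. We write $\{V\}$ for the class of $V$ and $\LL$
for the class of $\mathbb A^1_X$. By Bittner's theorem
\cite[Theorem~5.1]{Bit}, this group is generated by the classes of the
nonsingular $V$ that are proper over $X$. The relations are $\{\emptyset\}=0$
and $\{V'\}-\{E\}=\{V\}-\{Z\}$, for blow-ups as in Lemma~\ref{blowup}(b).

\begin{prop}\label{measure}
Let $X$ be a variety and $\alpha\in H^*_c(X)$ a homogeneous class. There is a
unique additive map $P_\alpha:K_0(\Sch_X)\to\Z[t]$ such that
$P_\alpha(\{V\})=P(V,\alpha;t)$ whenever $V$ is nonsingular and proper over
$X$. It satisfies
$$
P_\alpha(\LL\cdot\{V\})=t^eP_\alpha(\{V\})\qquad\text{and}\qquad
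\deg P_\alpha(\{V\})\le e\dim V
$$
for every $X$-scheme $V$.
\end{prop}

\begin{proof}
Existence and uniqueness follow from Bittner's theorem and
Lemma~\ref{blowup}(b). It suffices to check the first formula on generators,
where it is Lemma~\ref{blowup}(a) for $V\times\PP^1$. By compactification over
$X$, resolution of singularities and induction on the dimension, $\{V\}$ is an
integral combination of generators of dimension at most $\dim V$. So the
bound follows from Proposition~\ref{P}.
\end{proof}

For the rest of this section, $X$ is either a complex variety with
log-terminal singularities or a nonsingular real variety. Fix $r\ge1$ such
that $rK_X$ is Cartier. Let $\widehat\MM_X^{1/r}$ be the completion of
$K_0(\Sch_X)[\LL^{\pm1/r}]$ for the filtration in which $\{V\}\LL^{-b}$ has
dimension at most $\dim V-b$. We use the change of variables formula of
motivic integration in the following form. If $Y\to X$ is a resolution such
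that $K_{Y/X}=\sum_{i\in J}(a_i-1)E_i$ has simple normal crossings, then
\begin{equation}\label{integral}
\sum_{I\subseteq J}\{E_I^0\}\prod_{i\in I}\frac{\LL-1}{\LL^{a_i}-1}
\ \in\ \widehat\MM_X^{1/r}
\end{equation}
is independent of the resolution. This is due to Kontsevich, Denef and Loeser
\cite{DL} and Batyrev \cite{Bat}. See \cite[Sections~1 and~3]{dFLNU} for the
version over $X$, and \cite{DL,CNS} for ground fields that are not
algebraically closed.

\begin{prop}\label{rho}
For every homogeneous $\alpha\in H^*_c(X)$, the rational number
$$
\rho(X,\alpha):=\sum_{I\subseteq J}\prod_{i\in I}\Big(\frac1{a_i}-1\Big)\,
P(E_I,\alpha;1)
$$
is independent of the resolution.
\end{prop}

\begin{proof}
By Proposition~\ref{measure}, $P_\alpha$ extends to a continuous additive map
$\widehat\MM_X^{1/r}\to\Z((t^{-1/r}))$ under which multiplication by
$\LL^{1/r}$ becomes multiplication by $t^{e/r}$. The image
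of~\eqref{integral} is the expansion of the rational function
$$
\sum_{I\subseteq J}P_\alpha(\{E_I^0\})\prod_{i\in I}\frac{t^e-1}{t^{ea_i}-1}
$$
of the variable $t^{1/r}$. This function is therefore independent of the
resolution, and so is its value at $t^{1/r}=1$. That value is
$\sum_IP_\alpha(\{E_I^0\})(1)/\prod_{i\in I}a_i$. It equals $\rho(X,\alpha)$
because $\{E_I\}=\sum_{I'\supseteq I}\{E_{I'}^0\}$.
\end{proof}

\section{Stringy Chern Classes Modulo Two}

In this section we prove Theorem~\ref{main}. Recall that $H_*^{\BM}(X)$ is
the dual of the finite dimensional space $H^*_c(X)$, and that proper
push-forward is the transpose of pull-back.

\begin{defi}
If $X$ is a complex log-terminal variety with an odd resolution, then
$w_{\st}(X)\in H^{\BM}_*(X)$ is the image of
$c(\Phi_X)\in A_*(X)\otimes\Z_{(2)}$ under the cycle class map modulo $2$. If
$X$ is a nonsingular real variety, then $w_{\st}(X)$ is the Poincar\'e dual of
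$w(X(\R))$.
\end{defi}

\begin{prop}\label{reduction}
In both cases, for every homogeneous $\alpha\in H^*_c(X)$, the number
$\rho(X,\alpha)$ lies in $\Z_{(2)}$, and
$$
\rho(X,\alpha)\equiv\langle\alpha,w_{\st}(X)\rangle\pmod 2.
$$
\end{prop}

\begin{proof}
In the real case, compute $\rho$ on the identity of $X$ and apply
Proposition~\ref{P}. In the complex case, compute it on an odd resolution
$g:V\to X$. The coefficients $m_I=\prod_{i\in I}(a_i^{-1}-1)$ then lie in
$\Z_{(2)}$. By~\eqref{phi} and the functoriality and normalization of
MacPherson's transformation,
$$
c(\Phi_X)=\sum_Im_I\,g_*\big(c(T_{E_I})\cap[E_I]\big)
\qquad\text{in }A_*(X)\otimes\Z_{(2)}.
$$
The total Chern class of a complex manifold reduces modulo $2$ to its total
Stiefel--Whitney class. Hence
$$
\langle\alpha,w_{\st}(X)\rangle=\sum_Im_I\int_{E_I}\alpha\,w(E_I),
$$
which is congruent to $\rho(X,\alpha)$ by Proposition~\ref{P}.
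\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We treat both parts together. We must show that $(w_{\st}(X),w_{\st}(X'))$
lies in the image of
$$
(f_*,f'_*):H_*^{\BM}(Y)\longrightarrow H_*^{\BM}(X)\oplus H_*^{\BM}(X').
$$
This image is the annihilator of the kernel of the transposed map, and that
kernel is graded. So it is enough to prove that
\begin{equation}\label{goal}
\langle\alpha,w_{\st}(X)\rangle=\langle\alpha',w_{\st}(X')\rangle
\end{equation}
for all $\alpha\in H^k_c(X)$ and $\alpha'\in H^k_c(X')$ with
$f^*\alpha=f'^*\alpha'$.

Replacing $Y$ by a higher model preserves this condition, as well as the
equality $K_{Y/X}=K_{Y/X'}$. We may therefore assume that this divisor has
simple normal crossings, and use $Y$ to compute both $\rho(X,\alpha)$ and
$\rho(X',\alpha')$. The strata $E_I$ and the numbers $a_i$ are the same for
$X$ and $X'$, and $\alpha$ and $\alpha'$ have the same pull-back to each
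$E_I$. Thus $\rho(X,\alpha)=\rho(X',\alpha')$ in $\Q$. By
Propositions~\ref{rho} and~\ref{reduction}, this implies~\eqref{goal}.
\end{proof}

The theorem also removes the prime $2$ from the denominators in~\eqref{lift},
at the level of homology, unless torsion of order $4$ is present.

\begin{cor}
Let~\eqref{roof} be a $K$-equivalence of nonsingular proper complex varieties
of dimension $n$, and let $D$ be the double mapping cylinder of $f$ and $f'$.
If $H_{2j}(D;\Z)$ has no element of order $4$, then $c_{n-j}(T_X)\cap[X]$ and
$c_{n-j}(T_{X'})\cap[X']$ are the push-forwards of one class in
$H_{2j}(Y;\Z_{(2)})$.
\end{cor}

\begin{proof}
Let $o\in H_{2j}(D;\Z)$ be the difference of the images of the two classes.
By the Mayer--Vietoris sequence, they have a common lift with given
coefficients exactly when $o$ vanishes with those coefficients. So $o$ is
torsion by~\eqref{lift}, and $o=2o'$ for some $o'$ by Theorem~\ref{main}. The
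class $o'$ is torsion and its order is not divisible by $4$. Hence $o$ has odd
order.
\end{proof}

\section{Obstructions to Further Refinements}\label{examples}

In this section we construct the examples announced in the introduction. We
work over $\C$, and $\PP(N)$ denotes the bundle of lines in $N$. The examples
are fiber bundles over the following bases.

\begin{lem}\label{serre}
Let $G$ be an elementary abelian $p$-group with character group $L$, and let
$m\ge2$. There is a nonsingular projective variety $T$ with a free
$G$-action such that the ring homomorphism
$$
\Sym_{\F_p}(L)\longrightarrow H^*(T/G;\F_p),
$$
which sends a character to the first Chern class of the associated line
bundle, is injective in cohomological degrees at most $m$.
\end{lem}

\begin{proof}
By Serre's construction \cite[Proposition~15]{Ser}, there are a
representation $M$ of $G$ and an invariant nonsingular complete intersection
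$T\subset\PP(M)$ of dimension $m$ on which $G$ acts freely. Our map is the
composition
$$
\Sym_{\F_p}(L)\to H^*(BG;\F_p)\to H^*_G(\PP(M);\F_p)\to H^*_G(T;\F_p).
$$
The first arrow is injective by the standard description of $H^*(BG;\F_p)$,
and the second by the projective bundle formula. The third is injective in
degrees at most $m$ by the Lefschetz hyperplane theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{family}]
Let $L=\F_p^2$, and let $L_0,\dots,L_p$ be its one-dimensional subspaces. Put
$$
G=\Hom(L,\C^*),\qquad
H=\Big\{(h_0,\dots,h_p)\in\prod_iL_i\ \Big|\ \sum_ih_i=0\Big\}.
$$
Let $V_i$ be the vector space with basis $(e_l)_{l\in L_i}$. We let $g\in G$
and $h\in H$ act on it by $g\,e_l=g(l)e_l$ and $h\,e_l=e_{l+h_i}$. These
operators commute up to the scalar $g(h_i)$, and $\prod_ig(h_i)=1$. Hence
$G\times H$ acts on each $\PP(V_i)$, and it acts linearly on
$V=\bigotimes_iV_i$. Set
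$$
\widehat E=\prod_j\PP(V_j),\qquad \widehat Z_i=\prod_{j\ne i}\PP(V_j).
$$
The line bundle $\mathcal L=\OO(-1,\dots,-1)$ on $\widehat E$ and the rank $p$
bundle $N_i=V_i\otimes\OO(-1,\dots,-1)$ on $\widehat Z_i$ are invariant
subbundles of $V\otimes\OO$. So $G\times H$ acts on
$$
\widehat Y=\PP(\mathcal L\oplus\OO)\qquad\text{and}\qquad
\widehat X_i=\PP(N_i\oplus\OO).
$$
We have $\PP(N_i)=\widehat E$, with tautological bundle $\mathcal L$. It
follows that $\widehat Y$ is the blow-up of $\widehat X_i$ along the section
$\PP(\OO)$, which has codimension $p$. For every $i$, the relative canonical
divisor is $p-1$ times the section $\PP(\OO)$ of $\widehat Y$.

Choose $T$ for the group $G$ as in Lemma~\ref{serre}, with $m=2(p^2-1)$.
Choose also an abelian variety $A$ containing $H$ as a subgroup. Then
$G\times H$ acts freely on $T\times A$, and we define
$$
Y=(\widehat Y\times T\times A)/(G\times H),\qquad
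X_i=(\widehat X_i\times T\times A)/(G\times H).
$$
These varieties are nonsingular and projective, and $K_{Y/X_i}$ does not
depend on $i$. Suppose that a class $C$ as in the theorem exists. We regard it
as a cohomology class by Poincar\'e duality. All coefficients are now in
$\F_p$.

\smallskip
{\it Step 1: reduction to $\widehat E$.}
Write $B=T/G$, $E=(\widehat E\times T)/G$ and $Z_i=(\widehat Z_i\times T)/G$,
and let $\pi_i:E\to Z_i$ be the projection. The group $H$ acts on these
varieties over $B$. Restrict $C$ to a fiber $(\widehat Y\times T)/G$ of
$Y\to A/H$. Since $A$ is connected, the restriction is $H$-invariant. Pushing
it forward along the $\PP^1$-bundle to $E$, we get an $H$-invariant class
$\psi\in H^{2(p^2-1)}(E)$.

The Gysin maps $(f_i)_*$ commute with restriction to the fibers over $A/H$,
and these fibers have trivial normal bundles. Moreover, the push-forward of
the total Chern class of a $\PP^p$-bundle is $p+1$ times the total Chern class
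of its base. Applying this to $(\widehat X_i\times T)/G\to Z_i$, we obtain
\begin{equation}\label{marginal}
(\pi_i)_*\psi=c_{p^2-p}(T_{Z_i})\qquad\text{for all $i$.}
\end{equation}

\smallskip
{\it Step 2: the Chern classes.}
We view $L$ inside $H^2(B)$. Let $b_i$ be the $(p-1)$-st power of a nonzero
element of $L_i$, so that $\prod_{l\in L_i}(z-l)=z^p-b_iz$. Over $B$, the
space $V_i$ gives a direct sum of line bundles whose first Chern classes are
the elements of $L_i$. Let $u_i$ be the first Chern class of the tautological
subbundle on its projectivization. Then $u_i^p=b_iu_i$. By the Euler sequence,
the relative tangent bundle has total Chern class
$$
\prod_{l\in L_i}(1+l-u_i)=(1-u_i)^p-b_i(1-u_i)=1-b_i .
$$
Thus the right-hand side of~\eqref{marginal} is pulled back from $B$. It is
the component $\lambda_i\in H^{2(p^2-p)}(B)$ of
$c(T_B)\prod_{j\ne i}(1-b_j)$.

The polynomial $\prod_{l\in L}(z-l)=z\prod_j(z^{p-1}-b_j)$ is additive in $z$,
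so it involves only $z$, $z^p$ and $z^{p^2}$. Therefore
$$
\prod_{j=0}^p(1-sb_j)=1+\delta\,s^p+b_0\cdots b_p\,s^{p+1}
$$
for some $\delta\in\Sym(L)$. Differentiating at $s=1$ gives
$\sum_ib_i\prod_{j\ne i}(1-b_j)=-b_0\cdots b_p$. We multiply by $c(T_B)$ and
take the component in $H^{2(p^2-1)}(B)$. By the choice of $T$, we find
\begin{equation}\label{nonzero}
\sum_{i=0}^pb_i\lambda_i=-b_0\cdots b_p\ne0.
\end{equation}

\smallskip
{\it Step 3: summation over lines.}
Each $(l_0,\dots,l_p)\in\prod_iL_i$ determines a $G$-fixed point
$([e_{l_0}],\dots,[e_{l_p}])$ of $\widehat E$. This gives a section of
$E\to B$, along which $u_i$ restricts to $l_i$. The group $H$ permutes these
sections by translation. Since $\psi$ is $H$-invariant, its restriction to
such a section depends only on $x=\sum_il_i\in L$. Denote the restriction by
$\psi(x)\in H^*(B)$.

Fix $i$ and write $\psi=\sum_{k=0}^{p-1}\pi_i^*(\psi_k)u_i^k$. Then
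$\psi_{p-1}=(\pi_i)_*\psi=\lambda_i$, because $(-1)^{p-1}=1$ in $\F_p$. The
power sum $\sum_{l\in L_i}l^k$ is $0$ for $0\le k<p-1$, and is $-b_i$ for
$k=p-1$. Letting $l_i$ vary while the other $l_j$ stay fixed, we obtain
$$
\sum_{x\in x_0+L_i}\psi(x)=-b_i\lambda_i\qquad\text{for every $x_0\in L$.}
$$
Adding these equations over the $p$ cosets of $L_0$ shows that
$\sum_{x\in L}\psi(x)=0$. Adding them over the $p+1$ lines through the origin
then gives
$$
-\sum_{i=0}^pb_i\lambda_i=p\,\psi(0)+\sum_{x\in L}\psi(x)=0 .
$$
This contradicts~\eqref{nonzero}.
\end{proof}

\begin{cor}\label{ring}
For a commutative ring $\Lambda$, the following are equivalent.
\begin{enumerate}
\item[(a)]
For every finite collection of birational morphisms $Y\to X_i$ of nonsingular
complex projective varieties, all with the same relative canonical divisor,
the classes $c(T_{X_i})\cap[X_i]$ are the push-forwards of one class in
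$A_*(Y)\otimes\Lambda$.
\item[(b)]
$\Lambda$ is a $\Q$-algebra.
\end{enumerate}
\end{cor}

\begin{proof}
If~(b) holds, take the class $c(\varphi)$ of \cite{Alu,dFLNU} on a higher
model, and push it to $Y$. Otherwise some prime $p$ is not invertible in
$\Lambda$, and there is an additive map $\Lambda\to\F_p$ sending $1$ to $1$.
Together with the cycle class map, it would turn a class as in~(a) into one
excluded by Theorem~\ref{family}.
\end{proof}

Whenever $\Phi_X$ is integer-valued, \cite{dFLNU} defines the integral class
$\widetilde c_{\st}(X)=c(\Phi_X)\in A_*(X)$. The next example shows that this
hypothesis is not enough for Theorem~\ref{main}, even when $X'=X$.

\begin{prop}\label{singular}
There are a projective variety $X$ with terminal singularities and a
resolution $f:Y\to X$ such that $\Phi_X$ is integer-valued, but the reduction
of $\widetilde c_{\st}(X)$ modulo $2$ does not lie in $f_*H_*(Y;\F_2)$.
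\end{prop}

\begin{proof}
Let $Q\subset\PP^5$ be the quadric $x_1^2+\dots+x_6^2=0$, and let
$G=\{\pm1\}^6$ act by changing signs. Let $\widehat X$ be the projective cone
over $Q$ embedded by $\OO(2)$, and let $\widehat Y$ be the blow-up of its
vertex. Take $T$ as in Lemma~\ref{serre} with $m=30$, and put
$X=(\widehat X\times T)/G$ and $Y=(\widehat Y\times T)/G$. The singular locus
of $X$ is $S=T/G$, and the exceptional divisor is a bundle $q:E\to S$ with
fiber $Q$.

Since $\omega_Q=\OO(2)^{\otimes-2}$, we have $K_{Y/X}=E$. As $\chi(Q)=6$, the
function $\Phi_X$ equals $3$ on $S$ and $1$ elsewhere. That is,
$\Phi_X=f_*\one_Y-3\cdot\one_S$. If the reduction of $\widetilde c_{\st}(X)$
were in $f_*H_*(Y;\F_2)$, then $[S]$ would be too. By the exact sequence
$$
H_*(E;\F_2)\to H_*(Y;\F_2)\oplus H_*(S;\F_2)\to H_*(X;\F_2)
$$
and Poincar\'e duality, there would then be $\zeta\in H^*(E;\F_2)$ with
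$q_*\zeta=1$.

Let $y_1,\dots,y_6$ be the coordinate characters of $G$. Every point of $Q$ has
at least two nonzero coordinates. So the functions $x_i\overline{x}_j/|x|^2$,
for $i<j$, define a nowhere vanishing continuous section of the pull-back to
$E$ of the sum of the line bundles associated with the characters $y_i+y_j$.
The class $\epsilon=\prod_{i<j}(y_i+y_j)\in H^{30}(S;\F_2)$ therefore satisfies
$q^*\epsilon=0$. Hence $\epsilon=q_*(\zeta\cdot q^*\epsilon)=0$, contrary to the
choice of $T$.
\end{proof}

\begin{rmk}\label{four}
The integer lift used for Theorem~\ref{main} has no analogue modulo $4$.
Suppose that we had integers $r(V,\alpha)$, defined for nonsingular projective
$V$ and $\alpha\in H^2(V;\Z/4)$ and invariant under isomorphisms. Suppose also
that they reduce to $\int_V\alpha\,c(T_V)$ and satisfy the formulas of
Lemma~\ref{blowup} at $t=1$.

Let $S$ be a del Pezzo surface of degree one, and let $F$ be the fiber class of
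a conic bundle $S\to\PP^1$. The Bertini involution takes $F$ to the fiber class
$F'=-4K_S-F$ of a second conic bundle, so $F\equiv-F'$ modulo $4$. Each conic
bundle is a $\PP^1$-bundle blown up at seven points. Writing $h$ for the class
of a point of $\PP^1$, we would get
$$
2\,r(\PP^1,h)+7\,r(\mathrm{pt},0)=r(S,F)=r(S,-F')
=2\,r(\PP^1,-h)+7\,r(\mathrm{pt},0).
$$
This is impossible, since $r(\PP^1,\pm h)\equiv\pm1$ modulo $4$. The argument
rules out only the method. We do not know whether two nonsingular
$K$-equivalent varieties always satisfy~\eqref{lift} modulo $4$, or modulo an
odd prime.
\end{rmk}

\end{document}
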